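# Dark-line count and limits of angular momentum transfer in the merging of rotating Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

## Abstract

When a static disk condensate merges with a concentric ring of winding number $n$, simulations at small $n$ show $n$ spiral dark solitons, which spin up the disk and allow rotation without vortices. We prove bounds on this process that hold at all times in the full two-dimensional Gross-Pitaevskii equation. They rest on the conservation laws and the $n$-fold symmetry of the initial state. Let $R$ be the interface radius in healing lengths. We show that the condensate never becomes vortex-free once $n$ exceeds an explicit threshold $n_c\propto R^{1/3}$, using an inequality that is asymptotically sharp. For $n\gg R^{1/2}$, the disk never receives more than a fraction $O(R^{1/2}/n)$ of the angular momentum. For $R\ll n\ll R^{3/2}$, the counting rule becomes permanent: apart from a vanishing range of radii, a circle crosses either no dark line or exactly $n$, and the $n$ lines recur forever. The last two results assume that the radii of the ring have a ratio below $\sqrt3$.

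## I. Introduction

Concentric Bose-Einstein condensates (BECs) with different circulations are used both for interferometry and for the study of superfluid shear. After free expansion, they form spiral fringes whose number measures the relative winding number [4,5]. Kanai, Guo, and Tsubota simulated their merging inside a trap [1,2]. They found spiral dark solitons, equal in number to the relative winding number, for windings up to five. These solitons carry angular momentum into the static region, and the merged condensate can rotate without quantized vortices. A corkscrew version was later found in three dimensions [3].

Slow merging instead produces a row of vortices. Its instabilities have been studied by simulation and linear theory [6–8], including at supersonic shear [7], and have been observed in annular superfluids [9]. Rotation supported by solitons has been analyzed in ring traps [10,11].

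The evidence on the merging problem is thus numerical, experimental, or linearized, and covers limited times. It does not say for which winding numbers the picture of Ref. [1] can hold, or whether the counting rule can outlast the snake instability. In this paper we prove nonlinear results on both questions. The strategy, which bounds a motion by a conserved combination of energy and angular momentum, is that of Arnold [12]. To our knowledge, the resulting bounds are new.

In Sec. II we define the model. In Sec. III we give the results on the barrier, the angular momentum, and the number of dark lines. In Sec. IV we derive the two underlying mechanisms, which completes the proofs, and discuss the assumptions. Section V is a summary.

## II. Analytical method

We measure density in units of the bulk density $\rho_0$ of the disk, time in $\hbar/g\rho_0$, and length in $\sqrt2\,\xi$, where $\xi=\hbar/\sqrt{2Mg\rho_0}$. The speed of sound is then one, and the Gross-Pitaevskii equation (GPE) reads

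$$
i\partial_t\psi=-\tfrac12\nabla^2\psi+(|\psi|^2-1)\psi ,\tag{1}
$$

with $\psi=0$ on a hard wall at $r=R_0$. For finite-energy data, Eq. (1) has a unique global solution [13]. It conserves

$$
E=\int\left[\tfrac12|\nabla\psi|^2+\tfrac12(|\psi|^2-1)^2\right]d^2r,\qquad
L=\int\operatorname{Im}(\psi^*\partial_\theta\psi)\,d^2r .
$$

An impenetrable barrier occupies $R-w<r<R$ and is removed at $t=0$. We define

$$
\Lambda=\frac{R_0}{R},\qquad K=\frac nR,\qquad D=\frac{R^{3/2}}{n},\qquad \sigma=\frac43+\frac w2 .
$$

Here $K$ is the Mach number of the shear. The trap of Ref. [1] has $\Lambda=5/3$, $R\simeq10.6$, and $w\simeq3.5$. We take $R$ large at fixed $w$ and $\Lambda$. The letters $C$ and $c$ denote positive constants that depend only on $w$ and $\Lambda$.

The initial state $\psi_0$ equals $f_1(r)$ in the disk, zero in the barrier, and $f_2(r)e^{in\theta}$ in the ring, with $n\ge1$. The profiles $f_{1,2}\ge0$ minimize

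$$
F=E-\Omega L,\qquad \Omega=\frac{n}{2R^2}.
$$

Each condensate is therefore stationary, and their Thomas-Fermi densities agree at $r=R$. Both profiles solve

$$
\tfrac12\nabla^2f=(f^2-T)f,\qquad T(r)=1+\frac{n^2}{2}\left(\frac1{R^2}-\frac1{r^2}\right)_+ ,\tag{2}
$$

where $(\cdot)_+$ is the positive part. We also need the positive solution $\eta(r)$ of Eq. (2) in the whole trap. The ground state $\eta_0(r)$ is the corresponding solution for $T\equiv1$, and $E_0$ is its energy.

**Lemma 1.** Each of these four profiles obeys

$$
1-\frac3{d^2}\le f^2\le\max T,\qquad f^2\le1+\frac{|r-R|+2}{D^2},\tag{3}
$$

where $d$ is the distance to the boundary of its domain. In particular, $\eta_0\le1$.

*Proof.* The bound by $\max T$ follows from Eq. (2) at a maximum of $f$.

For the lower bound, take the disk of radius $d'=0.99d$ about the given point $\mathbf r_0$. Let $\kappa$ be the largest number with $\kappa J_0(j_0|\mathbf r-\mathbf r_0|/d')\le f$ on it, where $j_0\simeq2.405$ is the first zero of the Bessel function $J_0$. At a point of contact, Eq. (2) gives $f^2\ge1-j_0^2/2d'^2$. Hence $f(\mathbf r_0)^2\ge\kappa^2\ge1-3/d^2$.

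For the last bound, set $S=1+[1+\sqrt{1+(r-R)^2}\,]/D^2$. Since $T\le1+(r-R)_+/D^2$, we have $S-T\ge D^{-2}$. Also $\nabla^2S\le2D^{-2}$, and Eq. (2) gives $\nabla^2f^2\ge4f^2(f^2-T)$. At a positive maximum of $f^2-S$, these inequalities would give $4D^{-2}\le2D^{-2}$. The maximum cannot lie at $r=0$, where $S$ has a conical peak. Thus $f^2\le S$. ∎

By uniqueness, the solution keeps the symmetry $\theta\to\theta+2\pi/n$ of the initial state. We can therefore write

$$
\psi=\sum_{j\in\mathbb Z}a_j(r,t)e^{ijn\theta}=a+b\,e^{in\theta}+h,
$$

where $a=a_0$ and $b=a_1$ are the amplitudes of the two original streams. Let $\langle\cdot\rangle$ denote the average over $\theta$, and define

$$
\rho=\langle|\psi|^2\rangle,\qquad Q=\sum_jj(j-1)|a_j|^2 .
$$

Because $\sum_{j\ne0,1}1/[j(j-1)]=2$, the Cauchy-Schwarz inequality gives

$$
\max_\theta|h|^2\le2Q,\qquad\langle|h|^2\rangle\le Q/2 .\tag{4}
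$$

Statements about circles $r=\text{const}$ are meant for almost every $r$.

## III. Merging of concentric 2D condensates

### A. Energy Released by the Barrier

In the functional $F$, the harmonic $j$ sees the potential $W_j=j^2n^2/2r^2-\Omega jn$. The smaller of $W_0$ and $W_1$ is $W=1-T$. We write $\psi=\eta u$, following Lassoued and Mironescu [14], and integrate by parts with Eq. (2). The result is the identity

$$
\mathcal E\equiv F-\tfrac12\int(1-\eta^4)\,d^2r
=\int\Big[\tfrac12\eta^2|\partial_ru|^2+\sum_j(W_j-W)|a_j|^2+\tfrac12(|\psi|^2-\eta^2)^2\Big]d^2r .\tag{5}
$$

The quantity $\mathcal E$ is conserved. With $s=r/R$, the weights in the middle term are

$$
W_j-W=\frac{n^2}{2r^2}\times
\begin{cases}j(j-s^2),&s\le1,\\ (j-1)(j+1-s^2),&s\ge1.\end{cases}\tag{6}
$$

The key observation is that **all these weights are nonnegative if $\Lambda<\sqrt3$**, however fast the flow is. Treating $j\ge2$ and $j\le-1$ separately, we obtain

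$$
W_j-W\ge\gamma\,\frac{n^2}{2r^2}\,j(j-1),\qquad\gamma=\tfrac12\min(1,\,3-\Lambda^2).
$$

Let $a_*$ denote the stream that is on the wrong side of the interface, namely $b$ for $r<R$ and $a$ for $r>R$. Its weight is at least $c|r-R|/D^2$. For $\Lambda<\sqrt3$, Eq. (5) therefore gives, at every time,

$$
\int Q\,\frac{dr}r\le\frac{\mathcal E}{\pi\gamma n^2},\qquad
\int|r-R|\,|a_*|^2d^2r\le CD^2\mathcal E,\qquad
\int(|\psi|^2-\eta^2)^2d^2r\le2\mathcal E .\tag{7}
$$

To estimate $\mathcal E$, let $\chi_w(r)$ be the hyperbolic tangent of the distance to the barrier. Take as a trial state $\eta\chi_w$, multiplied by $e^{in\theta}$ for $r>R$. The middle term of Eq. (5) vanishes for this state. Per unit length, each edge contributes $\int_0^\infty\operatorname{sech}^4x\,dx=2/3$, and the gap contributes $w/2$. Since $\psi_0$ minimizes $F$ among states of this form, Eq. (3) gives

$$
\mathcal E\le2\pi R\sigma\left[1+O(D^{-2}+R^{-1})\right]\le CR\qquad(n\le R^{3/2}).\tag{8}
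$$

The barrier thus enters only through the line energy $\sigma$.

### B. Limits on Rotation and Angular Momentum Transfer

We call a state *vortex-free* if its phase has zero winding on every circle $r=\text{const}$ on which it does not vanish. This includes all states without zeros inside the trap, however dark their solitons are.

**Proposition 1.** For each $\epsilon\in(0,1)$ there are $\delta,C_\epsilon>0$ such that every $n$-fold symmetric vortex-free state with $n\le\delta R_0$ obeys

$$
|L|\le\sqrt{\frac{3\pi R_0^3}{4(1-\epsilon)n}}\;\big(E-E_0+C_\epsilon n\big).\tag{9}
$$

The constant $3\pi/4$ cannot be reduced.

We prove this in Sec. IV. The case $n=1$ requires no symmetry. For the merging problem it has the following consequence.

**Theorem 1.** Let $\Lambda>1$ be arbitrary, and set

$$
n_c=\Lambda\left[\frac{3\pi\sigma^2R}{(\Lambda^2-1)^2}\right]^{1/3}.\tag{10}
$$

For each $\epsilon>0$ there is $\delta>0$ such that, for large $R$ and $(1+\epsilon)n_c\le n\le\delta R$, the merged condensate is not vortex-free at any time.

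*Proof.* With $\psi=\eta_0u$, the same integration by parts as before gives

$$
E-E_0=\int\left[\tfrac12\eta_0^2|\nabla u|^2+\tfrac12(|\psi|^2-\eta_0^2)^2\right]d^2r .\tag{11}
$$

Let $\psi_1$ be the trial state of Sec. III A with $\eta_0$ in place of $\eta$. Then $E[\psi_1]-E_0\le2\pi R\sigma+C+\pi n^2\ln\Lambda$. Since $F[\psi_0]\le F[\psi_1]\le E[\psi_1]$, we have $E[\psi_0]\le E[\psi_1]+\Omega L$. For $n\le R$, Eq. (3) gives $\Omega L\le Cn^2$ and a lower bound on $L=n\int f_2^2\,d^2r$:

$$
E-E_0\le2\pi R\sigma+Cn^2,\qquad L\ge\pi(\Lambda^2-1)nR^2(1-C/R).
$$

Both quantities are conserved. Suppose that the state is vortex-free at some time. Equation (9), with a small parameter $\epsilon'$, then gives

$$
(1-C/R)\sqrt{1-\epsilon'}\;n^{3/2}\le n_c^{3/2}+C'n^{3/2}\sqrt{n/R},
$$

where $C'$ also depends on $\epsilon'$. For small $\epsilon'$, and then small $\delta$, this contradicts $n\ge(1+\epsilon)n_c$. ∎

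Equation (10) is asymptotic. As an indication only, it gives $n_c\approx11$ for the trap of Ref. [1], above the windings simulated there.

At larger $n$, the transfer itself is suppressed, whether it is carried by solitons, vortices, or sound. Let $L(r_0,t)$ be the angular momentum inside $r<r_0$.

**Theorem 2.** Let $\Lambda<\sqrt3$. For every $n$, every $r_0<R$, and all $t$,

$$
|L(r_0,t)|\le\frac{2\mathcal E}{n}\,\frac{r_0^2R^2}{R^2-r_0^2}.\tag{12}
$$

If $C\sqrt R\le n\le R^{3/2}$, then also, for all $t$:

(a) $|L(R,t)|\le C(\sqrt R/n)\,L$.

(b) The winding is $0$ for $r<R$ and $n$ for $r>R$, except on circles that cover a fraction at most $C\sqrt R/n$ of the trap area.

*Proof.* We have $L(r_0,t)=n\int_{r<r_0}\sum_jj|a_j|^2d^2r$. For $s\le1$, Eq. (6) gives $W_j-W\ge(n^2/2r^2)|j|(1-s^2)$. Equation (12) then follows from Eq. (5).

For (a), take $r_0=R-D$, so that Eq. (12) is at most $CR^{5/2}$. In the remaining layer we use $\sum_j|j||a_j|^2\le\rho+Q$. There $\eta^2\le4$ by Eq. (3), so Eqs. (7) and (8) give

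$$
\int\rho\,d^2r\le CRD,\qquad\int Q\,d^2r\le CD^2\le CRD .
$$

The layer therefore contributes at most $CnRD=CR^{5/2}$. Dividing by $L\ge cnR^2$ proves (a).

For (b), consider a circle with $\rho\ge1/2$, $Q\le0.01$, and $|a_*|\le0.1$. By Eq. (4), the original stream has amplitude above $0.6$ on it, while all other terms together are below $0.25$. Its winding is thus the original one.

It remains to bound the area of the other circles. Those within distance $D$ of the interface, or within distance $3$ of the wall, cover an area at most $CRD$. Elsewhere $\eta^2\ge2/3$. By Eqs. (7) and (8), the three conditions then fail on areas at most $CR$, $CD^2$, and $CRD$, respectively. Since $D/R=\sqrt R/n$, this proves (b). ∎

By (b), there are always circles of winding $0$ and $n$ within distance $CD$ of the interface. A net vortex charge $n$ therefore stays there forever. For $\Lambda<\sqrt3$, Theorems 1 and 2 together exclude vortex-free rotation in the whole range $(1+\epsilon)n_c\le n\le R^{3/2}$.

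### C. Number of Dark Lines at Large Winding Number

To count dark lines without counting small ripples, we choose two levels $\ell_1<\ell_2$ and put $\Delta=\ell_2-\ell_1$. Let $\nu(r,t)$ be the number of times that $|\psi|$ falls from at least $\ell_2$ to at most $\ell_1$ in one turn around the circle of radius $r$. By symmetry, $\nu$ is a multiple of $n$. The question is whether the values $2n,3n,\dots$ appear, and whether the lines eventually fade.

**Theorem 3.** Let $\Lambda<\sqrt3$ and $n\le R^{3/2}$.

(a) At every time and for any levels, $\nu$ is either $0$ or $n$, except on a set of radii of total length at most

$$
\frac{8R_0\mathcal E}{\pi\gamma n^2\Delta^2}\le\frac{C}{K^2\Delta^2}.\tag{13}
$$

(b) Suppose that $K\ge C$ and $D\ge C$. In every time interval of length at least $C\sqrt D$, the following holds for a fraction at least $c$ of the time. Within distance $CD$ of the interface there is an annulus of width $c$, and there are levels with $\Delta\ge c$, such that $\nu=n$ throughout the annulus except on radii of total length at most $C/K^2$. The dark lines follow the $n$ continuous curves

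$$
n\theta=\pi+\arg a(r,t)-\arg b(r,t)\pmod{2\pi}.\tag{14}
$$

*Proof of (a).* In one period, the set on which $|a+be^{in\theta}|$ exceeds a given level is a single arc, possibly empty or full. If $\nu\ge2n$, one period contains four points at which $|\psi|$ is alternately at least $\ell_2$ and at most $\ell_1$. These two facts are compatible only if $\max_\theta|h|\ge\Delta/2$. By Eq. (4), this requires $Q\ge\Delta^2/8$. The first bound in Eq. (7) now gives Eq. (13). ∎

Part (b) is proved next. By Eq. (14), the slope $n\,d\theta/dr$ of each line equals the difference of the radial velocities of the two streams. The lines are therefore spiral arcs wherever one stream moves radially through the other.

## IV. Discussion

**Why the dark lines cannot fade.** At supersonic shear, the two streams behave as immiscible fluids. The pressure of the disk can only be balanced if they overlap, and overlap produces the $n$ lines. A similar two-fluid description is known for static domain walls in condensates with a double-well dispersion [15]. Here we need it for a time-dependent solution, uniformly in time.

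*Proof of Theorem 3(b).* Put $x=r-R$ and $Y=mD$, where $m$ is a large constant to be chosen. We work in the strip $|x|\le2Y$ and write $\|\cdot\|$ for the $L^2(dx)$ norm there. Below, $C$ is independent of $m$, provided that $K$ and $D$ are large enough for the given $m$. The symbol $o(1)$ denotes terms that vanish as $K,D\to\infty$, uniformly in $t$.

By Eq. (3), both $\eta^2-1$ and $\eta^2-T$ are $O(m/D)$ in the strip. Equation (2) then gives $\eta'=O(m/D)$, so $\|\eta'\|=o(1)$. Equations (5) and (8) bound the $L^2$ norms of $\partial_x(\sqrt\rho/\eta)$ and of $\rho-\eta^2$. Hence $\rho\le C$. Using also Eq. (7), we obtain

$$
\|a_x\|+\|b_x\|\le C,\qquad\int Q\,dx\le\frac C{K^2},\qquad\int|x||a_*|^2dx\le CD^2,\qquad\|ab\|\le C .\tag{15}
$$

The last bound follows from $\langle(|\psi|^2-\eta^2)e^{-in\theta}\rangle=a^*b+O(\sqrt{\rho Q})$.

Averaging Eq. (1) over $\theta$ gives

$$
ia_t=-\tfrac12a_{xx}+(|a|^2+2|b|^2-1)a+e .\tag{16}
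$$

The remainder $e$ consists of $-a_x/2r$ and of cubic terms containing $h$. By Eq. (4), the latter are at most $C\rho\sqrt Q$. Thus $\|e\|\le C/K$ at all times. The cross coupling in Eq. (16) is twice the self coupling, which is the origin of the immiscibility.

Let $\chi(x/Y)$ be a smooth cutoff that equals one for $|x|\le Y$ and falls monotonically to zero at $|x|=2Y$. Primes on $\chi$ denote $x$ derivatives. The radial momentum $\Pi=\int\chi\operatorname{Im}(a^*a_x)\,dx$ obeys $|\Pi|\le C\sqrt Y$. Equation (16) gives the balance law

$$
\frac{d\Pi}{dt}=\int\chi'\left(|a_x|^2+\tfrac12|a|^4\right)dx-\tfrac14\int\chi'''|a|^2dx-2\int\chi|a|^2\partial_x|b|^2dx+O(1/K).\tag{17}
$$

For finite-energy solutions, this follows by smoothing in $x$ and passing to the limit.

The terms with $|a_x|^2$ and $\chi'''$ are $O(1/Y)$. On the two ramps of $\chi$, the mean of $|a_*|^2$ is $O(m^{-2})$ by Eq. (15), and the means of $|\rho-1|$ and $Q$ are $o(1)$. The pressure term is therefore

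$$
\tfrac12\int\chi'|a|^4dx=\tfrac12+O(m^{-2})+o(1).
$$

To bound the force between the streams, put $p=|a|^2$, $q=|b|^2$, and $G=p^2q/(p+q)$. Direct differentiation gives

$$
pq_x=G_x+\frac{pq\,[(2p+q)q_x-(p+2q)p_x]}{(p+q)^2}.
$$

The last term is at most $4A\,|ab|\,(|a_x|+|b_x|)$, where $A(t)$ is the maximum of $\min(|a|,|b|)$ over the strip. By Eq. (15), its integral is at most $CA$. Since $G\le|ab|^2$, the term $G_x$ contributes $O(1/Y)$ after integration by parts.

We now fix $m$ large, and then take $K$ and $D$ large. Equation (17) becomes

$$
\frac{d\Pi}{dt}\ge\frac14-CA(t).
$$

Because $|\Pi|\le C\sqrt D$, the mean of $A$ over any interval longer than $C\sqrt D$ is at least a positive constant. Since $A\le C$, there is a constant $A_0>0$ such that $A(t)\ge A_0$ for a fixed fraction of that interval.

At such a time, take the radius at which the maximum $A$ is attained. Evaluate there

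$$
\ell_1=\big||a|-|b|\big|+A_0/2,\qquad\ell_2=|a|+|b|-A_0/2,
$$

so that $\Delta\ge A_0$. By Eq. (15), $|a|$ and $|b|$ change by less than $A_0/8$ across an adjacent annulus of width $c$. By Eqs. (4) and (15), $\max_\theta|h|<A_0/4$ except on radii of total length $C/K^2$.

On every other circle of the annulus, $|\psi|\le\ell_1$ on the curves (14), and $|\psi|\ge\ell_2$ halfway between them. Hence $\nu\ge n$. The proof of part (a) gives $\nu<2n$. ∎

**How much angular momentum solitons can carry.** A black soliton has energy $4/3$ per unit length and can absorb any phase jump. It acts as a crack in the phase. The bound (9) expresses the competition between the energy of $n$ such cracks and the flow that they permit.

*Proof of Proposition 1.* By complex conjugation we may assume $L\ge0$. Let $\lambda=2\pi R_0/n$, and define $U$ by

$$
\tfrac12U^2\lambda=\tfrac43(1-\epsilon).
$$

We choose $\delta$ so that $U\le\epsilon/6$. Dropping the radial derivative in Eq. (11) gives $E-E_0-UL/R_0\ge\int H(r)\,dr$, where

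$$
H=\oint\left[\tfrac12|\psi_y|^2+\tfrac12(P^2-\eta_0^2)^2-\frac{Ur}{R_0}\operatorname{Im}(\psi^*\psi_y)\right]dy .
$$

Here $y=r\theta$ and $\psi=Pe^{i\phi}$.

Suppose first that $P\ge U$ on the whole circle. The winding is then zero, so $\oint P^2\phi_y\,dy=\oint(P^2-\eta_0^2)\phi_y\,dy$. As in the familiar bound on the momentum of sound [16],

$$
U|P^2-\eta_0^2||\phi_y|\le\tfrac12P^2\phi_y^2+\tfrac12(P^2-\eta_0^2)^2 .
$$

Hence $H\ge0$.

On an arbitrary circle, put $\beta^2=\eta_0^2+U^2/2$ and $\lambda_r=2\pi r/n\le\lambda$. Completing squares, first in $\psi_y$ and then in $P^2$, gives

$$
H\ge n\left(I-\tfrac12U^2\beta^2\lambda_r\right),\qquad
I=\tfrac12\int_0^{\lambda_r}\left[P_y^2+(P^2-\beta^2)^2\right]dy .\tag{18}
$$

Now suppose that $\min P<U$, and write $\min(\max P,\beta)=\beta-z$. In each period, $P$ rises and falls at least once. The integrand of $I$ is at least $|P_y||\beta^2-P^2|$, the standard interface estimate [17]. This gives the first of the two bounds

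$$
I\ge\tfrac43\beta^3-2\beta^2U-2\beta z^2,\qquad I\ge\tfrac12\lambda_r\beta^2z^2 .
$$

The second follows from the potential term alone. Eliminating $z$, we find

$$
I\ge\frac{\lambda_r\beta^3\left(\tfrac43\beta-2U\right)}{\lambda_r\beta+4}.
$$

By Eq. (18), it follows that $H\ge0$ whenever

$$
\tfrac43\beta-2U\ge\tfrac43(1-\epsilon)+2U^2/\beta .
$$

This condition holds if $\eta_0\ge1-\epsilon/2$. By Eq. (3), it therefore holds outside a wall layer of width $\sqrt{6/\epsilon}$. Inside that layer, Eq. (18) gives $H\ge-8n/3$. We conclude that $UL/R_0\le E-E_0+C_\epsilon n$, which is Eq. (9).

To show sharpness, take $1\ll\lambda\ll d\ll R_0$ and set $\epsilon=0$ in the definition of $U$. Place $n$ equally spaced radial segments of length $d+\lambda$, starting at the wall. Let $\psi=\eta_0u$, where $|u|$ is the hyperbolic tangent of the distance to the segments.

Between two segments, give $u$ the phase $UR_0\tilde\theta\,\zeta(r)$, with $\tilde\theta$ measured from the middle of the sector. The function $\zeta$ equals one up to depth $d$ and falls linearly to zero at depth $d+\lambda$. The solitons cost $4nd/3$, and the flow costs $U^2n\lambda d/2=4nd/3$. Thus

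$$
E-E_0\le\tfrac83nd,\qquad L\ge UR_0n\lambda d,
$$

up to relative errors $O(\lambda/d+d/R_0+1/\lambda)$. The ratio of the right-hand sides is $L/(E-E_0)=R_0/U$, which saturates Eq. (9).

Finally, replace $|u|$ by $\max(|u|,\epsilon')$ and interpolate each phase jump across the strip where $|u|=\epsilon'$. This removes all zeros inside the trap. The changes in $E$ and $L$ vanish as $\epsilon'\to0$. ∎

At the merging energy $2\pi R\sigma$, this construction has $\lambda/d\simeq8\Lambda/3\sigma$. For a wide barrier, no argument based only on $E$, $L$, and the symmetry can therefore lower $n_c$ by more than a relative amount $O(1/\sigma)$.

**Range of validity.** Theorems 2 and 3 use the initial state only through its symmetry and the bound $\mathcal E\le CR$. Lowering a radial barrier $V\ge0$ monotonically cannot increase $F+\int V|\psi|^2d^2r$. These theorems therefore also hold after a penetrable barrier has been removed at any rate, provided that this quantity initially does not exceed the value of $F$ for the trial state.

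The condition $\Lambda<\sqrt3$ is the exact limit of the positivity argument. Beyond it, $W_2<W_1$ near the wall. The argument also does not protect a rotating disk inside a static ring, in analogy with Rayleigh's criterion for centrifugal instability.

The $n$-fold symmetry is exact in the model of Ref. [1], but noise can break it through the Kelvin-Helmholtz instability [6–9]. Our theorems do not describe the evolution after that happens. The lines of Theorem 3 belong to the interface between two streams and need not have the profile of a one-dimensional soliton. We have not proved the counting rule at the small winding numbers of Ref. [1].

## V. Conclusion

We have obtained rigorous all-time results for the merging of a static disk condensate with a rotating ring. They identify three scales of the relative winding number.

| Winding number (up to $R^{3/2}$) | Result for $\Lambda<\sqrt3$ |
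|---|---|
| $n>(1+\epsilon)n_c$, with $n_c\propto(\sigma^2R)^{1/3}$ | The condensate is never vortex-free. |
| $n\gg R^{1/2}$ | The disk receives at most a fraction $C\sqrt R/n$ of the angular momentum. |
| $R\ll n\ll R^{3/2}$ | Exactly $n$ dark lines recur forever, and higher counts occupy a vanishing range of radii. |

Vortex-free rotation and efficient transfer by spiral solitons are thus confined to small winding numbers. The equality between the number of dark lines and the winding number, seen as a transient in simulations, holds at supersonic shear for arbitrarily long times.
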